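\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newtheorem{exmp}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\AAA}{\mathbb A}
\newcommand{\BBB}{\mathbb B}
\newcommand{\DDD}{\mathbb D}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\GG}{\mathbb Z^d}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sw}{\Sigma^\omega_\alpha}

\begin{document}

\title[SLANTED MATRICES AND LOWER BOUNDS]
{SLANTED MATRICES, WEIGHTS, \\ AND LOWER BOUNDS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Slanted matrices, boundedness below, off-diagonal decay,
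irregular sampling}

\begin{abstract}
Aldroubi, Baskakov, and Krishtal proved that a slanted matrix with enough
polynomial decay is bounded below either in every $\ell^p$ or in none.
We prove their theorem, for operator entries and arbitrary slant, by
conjugating the matrix with one summable weight. The argument takes a few
lines and relies only on the Schur test. It lowers the required order of
decay from $s>(d+1)^2$ to $s>d$ and produces an explicit lower bound common
to all $p$. A variant, nearly as short, treats summable slants. We also
derive left inverses and explicit sampling inequalities.
\end{abstract}

\maketitle

\section{Introduction.}

Why should a lower bound for a matrix in one space $\ell^p$ survive a
change of $p$? Is there a single inequality behind the bounds for all the
exponents? For slanted matrices with polynomial decay there is one: each
coordinate of $x$ is dominated by a weighted sum of the coordinates of
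$\AAA x$. The purpose of this paper is to show that this inequality is
almost immediate.

An example from sampling shows the matrices in question. Let $\varphi$ be
a rapidly decaying function on $\RR$, and sample
$f=\sum_n c_n\varphi(\cdot-n)$ at the points $\alpha m$, $m\in\ZZ$. The
samples form the sequence $\AAA c$, where $a_{mn}=\varphi(\alpha m-n)$, so
the large entries of $\AAA$ gather along the line $n=\alpha m$. Stable
recovery of $c$ from the samples means that $\AAA$ is bounded below. To
recover one coefficient $c_k$, it is natural to damp the coefficients and
the samples far from $k$. If the damping is slow, it hardly changes the
matrix, and the lower bound persists. If it is also summable, the damped
sequence lies in every $\ell^p$, and the exponent no longer matters. Our
proof consists of these two observations.

The result we reprove is the main theorem of Aldroubi, Baskakov, and
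Krishtal \cite[Theorem 2.3]{ABK}. In the notation fixed below, it says that
for $\omega(j)=(1+|j|)^s$ and $s>(d+1)^2$, a matrix $\AAA\in\Sw$ is bounded
below in $\ell^p$ for some $p\in[1,\infty]$ if and only if it is bounded
below in $\ell^q$ for all $q\in[1,\infty]$. The original proof truncates
the matrix, iterates a commutator estimate over growing windows, and
treats the passages to and from $\ell^\infty$ separately.

Several other proofs are known for scalar matrices. Tessera \cite{Tes} and
Sun \cite{Sun} allow any $s>0$. They first localize the lower bound to
finite boxes and then move the exponent in small steps. Shin and Sun
\cite{SS} reached $s=0$ using the commutator method of Sj\"ostrand
\cite{Sjo}. The most direct earlier proof we know, also for $s=0$, is that
of Gr\"ochenig, Ortega-Cerd\`a, and Romero \cite[Proposition 8.1]{GOR}; see
\cite{GPT} for its extension to $p<1$. It introduces a partition of unity,
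proves that the resulting mixed norms are equivalent to the usual ones,
and shows, by separate estimates near and far from the diagonal, that an
auxiliary matrix of commutator norms is small. The proof in Section
\ref{MR} needs no truncation, partition of unity, equivalence of norms,
iteration, or passage to a limit.

Conjugation by a slowly varying weight is a classical device, usually
named after Combes and Thomas \cite{CT}. It has been applied to inverses
and resolvents, in order to prove off-diagonal decay \cite{Jaf} and
$p$-independence of spectra \cite{BHK,HV,Stu}. Our contribution is the
observation that, with a summable weight, it turns a mere lower bound into
a pointwise estimate. We have not seen the theorem proved in this way.

\subsection{Slanted Matrices: Definitions.}
We work in the setting of \cite{ABK}. For $n\in\GG$ let
$|n|=\max_i|n_i|$, and let $X_n$, $Y_n$ be Banach spaces, the $X_n$ not all
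zero. We write $\ell^p$ for the space of sequences $x=(x_n)$ with
$x_n\in X_n$ (or $Y_n$, or $\CC$, according to the context) and
$\norm{x}_p=\|(\|x_n\|)_n\|_p<\infty$. A matrix $\AAA=(a_{mn})$ of bounded
operators $a_{mn}:X_n\to Y_m$ acts by $(\AAA x)_m=\sum_n a_{mn}x_n$, and
$\norm{\AAA}_p$ is its operator norm in $\ell^p$.

Fix a real slant $\alpha\ne0$ and put
\[
\sigma(m)=\bigl(\lfloor\alpha m_1\rfloor,\dots,\lfloor\alpha m_d\rfloor\bigr),
\qquad K=\lceil|\alpha|^{-1}\rceil^d .
\]
A half-open interval of length $|\alpha|^{-1}$ contains at most
$\lceil|\alpha|^{-1}\rceil$ integers. Hence $\sigma:\GG\to\GG$ takes each
value at most $K$ times.

\begin{defn}
The \emph{$j$-th slant} $A_j$ of $\AAA$, $j\in\GG$, keeps the entries with
$\sigma(m)-n=j$ and has zeros elsewhere. Let $\norm{A_j}_{\sup}$ be the
supremum of the norms of its entries. For a weight
$\omega:\GG\to[1,\infty)$, the class $\Sw$ consists of the matrices with
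\[
\norm{\AAA}_{\Sw}=K\sum_{j\in\GG}\norm{A_j}_{\sup}\,\omega(j)<\infty .
\]
When $\omega\equiv1$ we write $\Sigma_\alpha$.
\end{defn}

\begin{defn}
The matrix $\AAA$ is \emph{$p$-bb with bound} $\kappa>0$ if
$\norm{\AAA x}_p\ge\kappa\norm{x}_p$ for all $x\in\ell^p$.
\end{defn}

Section \ref{BP} recalls the Schur test, and Section \ref{MR} contains the
main theorem with its complete proof. The remaining sections are not
needed for that proof. In Section \ref{SSl} we remove the weight, in
Section \ref{LI} we construct left inverses, and in Section \ref{App} we
turn to sampling.

\section{Abstract Results}

\subsection{Slanted Matrices: Basic Properties.}\label{BP}
The only tool we need is the following form of the Schur test.

\begin{lem}\label{schur}
Let $r:\GG\to[0,\infty)$ be summable and $q\in[1,\infty]$. The scalar
matrix $\bigl(r(\sigma(m)-n)\bigr)_{m,n}$ and its transpose have norm at
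most $K\norm{r}_1$ in $\ell^q$. In particular,
$\norm{\AAA}_q\le\norm{\AAA}_{\Sigma_\alpha}$ for $\AAA\in\Sigma_\alpha$.
\end{lem}

\begin{proof}
Let $(t_{mn})$ be either of the two matrices. Its row and column sums are
at most $R=K\norm{r}_1$, which settles $q=\infty$. For $q<\infty$ and
$c_n\ge0$, H\"older's inequality gives
$(\sum_n t_{mn}c_n)^q\le R^{q-1}\sum_n t_{mn}c_n^q$, and we sum over $m$.
For the last assertion take $r(j)=\norm{A_j}_{\sup}$ and $c_n=\|x_n\|$.
\end{proof}

\subsection{Main Result.}\label{MR}
Since $(d+1)^2>d$, the next theorem contains \cite[Theorem 2.3]{ABK}, whose
converse implication is trivial. It also contains the uniform bound of
\cite[Corollary 2.8]{ABK}.

\begin{thm}\label{main}
Let $s>d$ and $\omega(j)=(1+|j|)^s$. Suppose that $\AAA\in\Sw$ is $p$-bb
with bound $\kappa$ for some $p\in[1,\infty]$, and put
\[
\eps=\frac{\kappa}{2\norm{\AAA}_{\Sw}},\qquad u(n)=(1+\eps|n|)^{-s}.
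\]
Then
\begin{equation}\label{point}
\|x_k\|\le\frac2\kappa\sum_{m\in\GG}u(\sigma(m)-k)\,\|(\AAA x)_m\|,
\qquad x\in\ell^\infty,\ k\in\GG,
\end{equation}
and $\AAA$ is $q$-bb with bound $\kappa/(2K\norm{u}_1)$ for all
$q\in[1,\infty]$.
\end{thm}

\begin{proof}
We have $u\in\ell^1$ because $s>d$, and $\eps\le\frac12$ because
$\kappa\le\norm{\AAA}_p\le\norm{\AAA}_{\Sw}$. Fix $k$ and define
$\BBB=(b_{mn})$ by
\[
b_{mn}=\frac{u(\sigma(m)-k)}{u(n-k)}\,a_{mn}.
\]
On the $j$-th slant the two arguments of $u$ differ by $j$. Since
$1+\eps|i\pm j|\le(1+\eps|i|)(1+\eps|j|)$, the quotient lies between
$(1+\eps|j|)^{-s}$ and $(1+\eps|j|)^{s}$. Its distance from $1$ is
therefore at most
\[
(1+\eps|j|)^s-1\le\eps\bigl((1+|j|)^s-1\bigr)\le\eps\,\omega(j),
\]
by the convexity of $t\mapsto(1+t|j|)^s$ on $[0,1]$. Lemma \ref{schur}
gives $\norm{\BBB-\AAA}_p\le\eps\norm{\AAA}_{\Sw}=\kappa/2$. Hence $\BBB$
is $p$-bb with bound $\kappa/2$.

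Given $x\in\ell^\infty$, let $z_n=u(n-k)x_n$. Then
$z\in\ell^1\subset\ell^p$, $z_k=x_k$, and
$(\BBB z)_m=u(\sigma(m)-k)(\AAA x)_m$. Thus
\[
\|x_k\|\le\norm{z}_p\le\frac2\kappa\norm{\BBB z}_p
\le\frac2\kappa\norm{\BBB z}_1,
\]
which is \eqref{point}. For $x\in\ell^q$, take the $\ell^q$-norm of
\eqref{point} in $k$. By Lemma \ref{schur},
$\norm{x}_q\le\frac2\kappa K\norm{u}_1\norm{\AAA x}_q$.
\end{proof}

\begin{rem}
The lower bound was applied only to a sequence $z\in\ell^1$. So the space
$\mathfrak c_0$ of sequences vanishing at infinity may replace
$\ell^\infty$ in the hypothesis and in the conclusion, as in \cite{ABK}.
\end{rem}

Polynomial relations between the bounds for different exponents appear in
\cite{Tes,SS2}. Here such a relation can be read off from the theorem.

\begin{cor}\label{quant}
Under the assumptions of Theorem \ref{main}, $\AAA$ is $q$-bb for all
$q\in[1,\infty]$ with bound
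$\gamma\,K^{-1}\norm{\AAA}_{\Sw}^{-d}\,\kappa^{d+1}$, where $\gamma>0$
depends only on $d$ and $s$.
\end{cor}

\begin{proof}
If $t\in\RR^d$ and $|t-n|\le\frac12$, then $1+\eps|t|\le2(1+\eps|n|)$.
Integrating over these unit cubes, we obtain
$\norm{u}_1\le2^s\eps^{-d}\int_{\RR^d}(1+|t|)^{-s}\,dt$.
\end{proof}

\begin{exmp}
The power $d+1$ cannot be lowered. Let $\alpha=1$, $X_n=\CC$, and
$Y_m=\CC^{d+1}$ with the maximum norm. For an integer $N\ge1$ put
\[
(\AAA x)_m=\bigl(x_{m+e_1}-x_m,\ \dots,\ x_{m+e_d}-x_m,\
N^{-1}\chi_{N\GG}(m)\,x_m\bigr),
\]
where $e_1,\dots,e_d$ is the standard basis and $\chi$ denotes a
characteristic function. Then $\norm{\AAA}_{\Sigma_1^\omega}=1+2^sd$ for
every $N$. Each point is at most $dN$ unit steps from $N\GG$, so $\AAA$ is
$\infty$-bb with bound $\kappa=1/((d+1)N)$. If $x$ is the characteristic
function of $\{0,\dots,LN-1\}^d$, then $\norm{x}_1=(LN)^d$ and
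$\norm{\AAA x}_1\le2d(LN)^{d-1}+L^d/N$. Letting $L\to\infty$, we see that
no lower bound in $\ell^1$ exceeds $N^{-d-1}=((d+1)\kappa)^{d+1}$.
\end{exmp}

\subsection{Summable Slants.}\label{SSl}
For scalar matrices the next theorem is due to Shin and Sun \cite{SS}. The
scheme of the proof, in which a commutator is absorbed after summing local
norms, is Sj\"ostrand's, as used in \cite{SS,GOR}. The saving comes from
the choice of window. The difference of two translates of an exponential
is dominated by those same two translates, so no partition of unity and no
auxiliary matrix are required.

\begin{thm}\label{unw}
If $\AAA\in\Sigma_\alpha$ is $p$-bb for some $p\in[1,\infty]$, then it is
$q$-bb for all $q\in[1,\infty]$, with a bound independent of $q$.
\end{thm}

\begin{proof}
Let $\kappa$ be the bound in $\ell^p$, and put
\[
v(n)=e^{-\eps|n|},\qquad v_k=v(\cdot-k),\qquad
h(j)=K\norm{A_j}_{\sup}\bigl(1-e^{-\eps|j|}\bigr).
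\]
By dominated convergence we can fix $\eps>0$ with $\norm{h}_1\le\kappa/4$.
For $x\in\ell^q$ let $f(k)=\norm{v_kx}_p$, the product being
coordinatewise. Since $\|x_k\|\le f(k)\le\sum_n v(n-k)\|x_n\|$, we have
$\norm{x}_q\le\norm{f}_q<\infty$.

On the $j$-th slant $v_k(\sigma(m))=v_{k-j}(n)$, and therefore
\[
\AAA(v_kx)=(v_k\circ\sigma)\,\AAA x
+\sum_{j\in\GG}A_j\bigl((v_k-v_{k-j})x\bigr).
\]
At each point the smaller of $v_k$ and $v_{k-j}$ is at least
$e^{-\eps|j|}$ times the larger, so
$|v_k-v_{k-j}|\le(1-e^{-\eps|j|})(v_k+v_{k-j})$. Take $\ell^p$-norms in the
identity, using $\norm{A_j}_p\le K\norm{A_j}_{\sup}$ and bounding the first
term on the right by its $\ell^1$-norm. This gives
\[
\kappa f(k)\le\sum_m v(\sigma(m)-k)\,\|(\AAA x)_m\|
+\sum_j h(j)\bigl(f(k)+f(k-j)\bigr).
\]
Now take the $\ell^q$-norm in $k$. By Lemma \ref{schur} and the triangle
inequality,
$\kappa\norm{f}_q\le K\norm{v}_1\norm{\AAA x}_q+\frac\kappa2\norm{f}_q$.
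Hence $\norm{x}_q\le\frac2\kappa K\norm{v}_1\norm{\AAA x}_q$.
\end{proof}

\subsection{Left Inverses and Subspace Complementation.}\label{LI}
In \cite{ABK} left inverses are obtained in Hilbert spaces from a
noncommutative Wiener lemma. For scalar sequences $x$, a left inverse
(with less precise decay than in \cite{ABK}) follows directly from
\eqref{point}, whatever the spaces $Y_m$.

\begin{cor}
Assume in Theorem \ref{main} that $X_n=\CC$ for all $n$. Then there is a
matrix $\DDD=(d_{km})$ with
$\|d_{km}\|\le\frac2\kappa u(\sigma(m)-k)$ which is a bounded left inverse
of $\AAA$ in every $\ell^q$, $q\in[1,\infty]$. In particular, the range of
$\AAA$ is complemented in $\ell^q$.
\end{cor}

\begin{proof}
Fix $k$, and let $E$ be the space of sequences $y=(y_m)$, $y_m\in Y_m$,
with finite norm $\frac2\kappa\sum_m u(\sigma(m)-k)\|y_m\|$. By
\eqref{point}, $\AAA x\mapsto x_k$ is a well-defined functional of norm at
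most $1$ on the subspace $\AAA\ell^\infty$ of $E$. Extend it to $E$ by the
Hahn--Banach theorem. Finitely supported sequences are dense in $E$, so the
extension has the form $y\mapsto\sum_m d_{km}y_m$ with $d_{km}\in Y_m^*$
satisfying the stated estimate. Thus $\DDD\AAA=I$. Lemma \ref{schur} shows
that $\DDD$ is bounded in $\ell^q$, and $\AAA\DDD$ is a projection onto the
range of $\AAA$.
\end{proof}

\section{Applications}\label{App}

We return to sampling, where Corollary \ref{quant} supplies explicit
constants. Let $s>d$ and $Q_m=m+[0,1)^d$. Suppose that
$\varphi:\RR^d\to\CC$ is nonzero and satisfies
\[
W=\sum_{j\in\GG}(1+|j|)^s\sup_{t\in Q_j}|\varphi(t)|<\infty ,
\]
and that $\Lambda\subset\RR^d$ has at most $R$ points in each $Q_m$. For a
bounded scalar sequence $c$ write $f_c=\sum_n c_n\varphi(\cdot-n)$.

\begin{thm}
Let $p\in[1,\infty]$ and $\kappa>0$. If
$\norm{f_c|_\Lambda}_p\ge\kappa\norm{c}_p$ for all $c\in\ell^p$, then
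\[
\norm{f_c|_\Lambda}_q\ge\gamma\,W^{-d}\bigl(R^{-1/p}\kappa\bigr)^{d+1}
\norm{c}_q
\]
for all $q\in[1,\infty]$ and $c\in\ell^q$, with $\gamma$ as in Corollary
\ref{quant}.
\end{thm}

\begin{proof}
Take $\alpha=1$, $X_n=\CC$, $Y_m=\ell^\infty(\Lambda\cap Q_m)$, and
$(\AAA c)_m=f_c|_{\Lambda\cap Q_m}$. Then
$\|a_{mn}\|\le\sup_{Q_{m-n}}|\varphi|$, so
$\norm{\AAA}_{\Sigma_1^\omega}\le W$. For every $q$ we have
$\norm{\AAA c}_q\le\norm{f_c|_\Lambda}_q\le R^{1/q}\norm{\AAA c}_q$. Hence
$\AAA$ is $p$-bb with bound $R^{-1/p}\kappa$, and Corollary \ref{quant}
applies.
\end{proof}

\end{document}
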